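\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}\hspace{1em}}

\begin{document}

\begin{center}
{\Large\bf Banach spaces Lipschitz isomorphic\\ to polyhedral spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Fonf, a separable polyhedral Banach space has two strong
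properties: its dual is separable, and each of its infinite dimensional closed
subspaces contains $c_0$. We determine what remains of this theorem after a
Lipschitz isomorphism. A Banach space $X$ embeds linearly into a space
Lipschitz isomorphic to a separable polyhedral space if and only if $X^*$ is
separable. In fact, each such $X$ embeds into a space $V$ for which $V\oplus Z$
is Lipschitz isomorphic to $Z$, where $Z$ is a subspace of $C(K)$ and $K$ is a
countable compact space. Thus separability of the dual is the strongest
hereditary Lipschitz invariant common to all separable polyhedral spaces.
\end{abstract}

Call a real Banach space {\em polyhedral} if all finite dimensional sections of
its unit ball are polytopes, and {\em isomorphically polyhedral} if this holds
for some equivalent norm. Call it {\em $c_0$-saturated} if $c_0$ embeds into
each of its infinite dimensional closed subspaces. The isomorphic theory of
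polyhedral spaces starts from the following result \cite{F1,F2}.

\begin{thm}\label{fonf}
{\rm (Fonf)} Let $Z$ be a separable Banach space.\\
(a) If $Z$ is isomorphically polyhedral, then $Z^*$ is separable and $Z$ is
$c_0$-saturated.\\
(b) If the unit ball of $Z^*$ has a countable subset on which every $z\in Z$
attains its norm, then $Z$ is isomorphically polyhedral.
\end{thm}

Part (b) applies to every closed subspace of $C(K)$ when $K$ is countable and
compact. Rosenthal asked whether part (a) has a converse, and Leung \cite{Le}
gave a counterexample among Orlicz sequence spaces. Later Gasparis \cite{Ga}
showed that polyhedral spaces may have $\ell^p$, $1<p<\infty$, as a quotient.

We consider Fonf's theorem from the metric point of view. Two Banach spaces are
{\em Lipschitz isomorphic} if there is a Lipschitz bijection between them with
a Lipschitz inverse. Surjectivity matters here, since every separable metric
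space admits a bi-Lipschitz embedding into $c_0$ \cite{Ah}. Two rigidity
results are known. For the first, see \cite{BL} and \cite[Table 4]{GLZ}; the
second is due to Godefroy, Kalton and Lancien \cite{GKL}.

\begin{thm}\label{rigid}
Let $Y$ and $Z$ be Lipschitz isomorphic Banach spaces.\\
(a) If $Z^*$ is separable, so is $Y^*$.\\
(b) If $Z$ is isomorphic to a subspace of $c_0$, so is $Y$.
\end{thm}

In view of (b), one might expect a space Lipschitz isomorphic to a polyhedral
space to be at least $c_0$-saturated. Our main result says instead that (a) is
the only restriction on the subspaces of such spaces.

\begin{thm}\label{main}
For a Banach space $X$, the following conditions are equivalent.\\
(a) $X^*$ is separable;\\
(b) $X$ is isomorphic to a subspace of a Banach space which is Lipschitz
isomorphic to a separable polyhedral space;\\
(c) there are a Banach space $V$ containing an isomorph of $X$, a countable
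compact space $K$, and a closed subspace $Z$ of $C(K)$ such that $V\oplus Z$ is
Lipschitz isomorphic to $Z$.
\end{thm}

Separable Banach spaces which are Lipschitz isomorphic but not isomorphic were
found only recently, by OpenAI \cite{O1}. Those spaces contain the
Lipschitz-free space over $\ell^2$, and so have nonseparable duals. A separable
space $Z$ which does not contain $c_0$ but is Lipschitz isomorphic to
$Z\oplus c_0$ is constructed in \cite{O2}; see also \cite{Ta}. We take two
ideas from \cite{O1}. One is to absorb a summand by a shift along directions
which depend on the point. The other is the triangular change of variables used
in \S 4. The shift in \cite{O1} acts on a Hilbert space, and its nonlinear part
is factored through a free space. Here the shift must accommodate an arbitrary
space with separable dual, and the factorization must pass through a subspace
of $C(K)$ with $K$ countable.

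In \S 1 we embed $X$ into a space $V$ built on a weighted tree. In \S 2 we
construct a space $N$ and a Lipschitz isomorphism $h:V\oplus N\to N$. In \S 3
we prove that the difference between $h$ and the projection onto $N$ has the
required factorization. Theorem \ref{main} is deduced in \S 4. The stopping
time arguments in \S 1 and \S 3 are related to those of Zippin \cite{Z1} and of
Freeman, Odell and Schlumprecht \cite{FOS}.

Besides Theorems \ref{fonf} and \ref{rigid}(a), two published results are
needed. Every space with separable dual embeds into a space with a shrinking
basis (Zippin \cite{Z2}). For every compact metric space $\Omega$, there is a
$2$-Lipschitz retraction of $\ell^\infty(\Omega)$ onto $C(\Omega)$ (Kalton
\cite{Ka}, improving the constant of Lindenstrauss \cite{Li}).

All spaces are real. We write $\med(a,b,c)$ for the middle one of three real
numbers. The median of three $C$-Lipschitz functions is $C$-Lipschitz. A
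{\em Euclidean space} is a finite dimensional Hilbert space, and tensor
products of Euclidean spaces carry the Hilbert norm.

\section{Weighted trees}

\noindent{\bf Definition\ } A {\em weighted tree} is a nonempty set $\cT$ of
nonempty finite sequences, called {\em nodes}, together with a function
$\om:\cT\to\{2^{-k}:k\ge0\}$, such that\\
(1) every nonempty initial part of a node is a node;\\
(2) there are finitely many nodes of each length;\\
(3) $\om$ tends to $0$ along every infinite branch.\medskip

We order $\cT$ by extension and call the length $|s|$ of a node its
{\em height}. A {\em segment} is a set $S=\{s:t_0\le s\le t_1\}$, where
$t_0\le t_1$. Its weight is $\om(S)=\max_{s\in S}\om(s)$. For a Euclidean space
$H$, let $V(H)$ be the completion of the finitely supported families
$(v_s)_{s\in\cT}$ in $H$ under the norm
\[ \|v\|=\sup_S\frac1{\om(S)}\Bigl\|\sum_{s\in S}v_s\Bigr\|, \]
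where $S$ runs over all segments. Put $V=V(\R)$. Let $Q_n$ be the operator
which erases the coordinates of height less than $n$. Then $\|Q_n\|\le1$ and
$Q_nv\to0$ for all $v$. In particular, the elements of $V(H)$ are determined by
their coordinates.

\begin{pr}\label{embed}
If $X^*$ is separable, then $X$ embeds into the space $V$ of some weighted
tree.
\end{pr}

\begin{pf}
By Zippin's theorem and a renorming, we may suppose that $X$ has a normalized,
bimonotone, shrinking basis $(e_n)$. Let $\cT$ consist of all
$t=(t_1,\dots,t_n)$ such that $t_i\in2^{-i-2}\mathbb{Z}$ and
$\|\sum t_ie_i^*\|\le1$. Conditions (1) and (2) hold by bimonotonicity.

For $k\ge0$, define the {\em $k$-times} $n_1<n_2<\cdots$ of $t$ as follows.
Put $n_0=0$, and let $n_j\le|t|$ be the least integer, if there is one, with
\[ \Bigl\|\sum_{n_{j-1}<i\le n_j}t_ie_i^*\Bigr\|>2^{-k}. \]
Set $\om(t)=2^{-k}$, where $k$ is the least integer such that either $k=|t|$ or
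$|t|$ is a $k$-time of $t$. Along an infinite branch, the series
$\sum t_ie_i^*$ has bounded partial sums. It converges in norm because the
basis is shrinking. Hence the branch has finitely many $k$-times for each $k$,
and (3) follows.

For finitely supported $x\in X$, put $(Jx)_t=t_ne_n^*(x)$, where $n=|t|$. Let
$S$ be a segment with last node $t$, set of heights $I$, and weight $2^{-k}$.
If $k\ge1$, then $I$ contains no $(k-1)$-time of $t$. Therefore
$\|\sum_{i\in I}t_ie_i^*\|\le2\om(S)$, and this also holds if $k=0$. Thus
$\|Jx\|\le2\|x\|$.

Conversely, let $x$ be supported in $[1,n]$. Choose $x^*$ of norm $1/2$ with
$x^*(x)=\|x\|/2$. Rounding its first $n$ coefficients to the nearest allowed
values produces a total error of at most $1/8$. This gives a node $t$ with
$\sum_{s\le t}(Jx)_s\ge3\|x\|/8$. So $J$ extends to an embedding.
\end{pf}

For the rest of \S\S 1--3, fix a weighted tree $\cT$. If $|s|>k\ge0$, let
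$\pi_k(s)$ be the first node of greatest weight in the segment
$\{t\le s:|t|>k\}$. Then $\pi_k(s)$ is nondecreasing in $s$, and
\begin{equation}\label{nest}
\pi_k(s)=\pi_k(\pi_n(s))\qquad(k\le n<|s|).
\end{equation}
Part (b) of the next proposition is our substitute for unconditionality.

\begin{pr}\label{mult}
Let $H,H'$ be Euclidean spaces and let $v\in V(H)$.\\
(a) If $m_s\in[0,1]$ is nonincreasing in $s$, then $\|(m_sv_s)\|\le\|v\|$.\\
(b) Let $B_s:H\to H'$, $|s|>k$, be uniformly bounded linear maps, with $B_s$
depending only on $\pi_k(s)$. Put $y_s=B_sv_s$ if $|s|>k$, and $y_s=0$
otherwise. Then $y\in V(H')$ and
\[ \|y\|\le2\sup_{|s|>k}\|B_s\|\,\|Q_{|\pi_k(s)|}v\|. \]
\end{pr}

\begin{pf}
Part (a) follows by Abel summation on each segment. For (b), it suffices to
consider a segment $S$ with heights greater than $k$. Split $S$ into the
successive maximal segments $S_0,\dots,S_m$ on which $\pi_k$ is constant. For
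$i\ge1$, the first node of $S_i$ has greater weight than all its predecessors
of height greater than $k$. Thus $\om(S_i)\ge2\om(S_{i-1})$, and
$\sum\om(S_i)\le2\om(S)$. If $s\in S_i$, all nodes of $S_i$ have height at
least $|\pi_k(s)|$, so
\[ \Bigl\|\sum_{t\in S_i}y_t\Bigr\|\le\om(S_i)\|B_s\|\,\|Q_{|\pi_k(s)|}v\|. \]
Summing gives the estimate. Membership in $V(H')$ follows by density.
\end{pf}

A family of finite increasing sequences of positive integers is {\em well
founded} if there is no infinite sequence each of whose finite initial parts
extends to a member of the family. Every sequence of members of such a family
has a subsequence with a common initial part (possibly empty), after which the
next entries are absent or tend to infinity. To see this, pass to subsequences
so as to lengthen the common initial part; the process must stop.

\begin{pr}\label{wf}
For each $c>0$, the sequences $(|t_1|,\dots,|t_m|)$, where $t_1<\dots<t_m$ are
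nodes of weight at least $c$, form a well founded family.
\end{pr}

\begin{pf}
Suppose $k_1<k_2<\cdots$ shows otherwise. Consider the nodes $t$ such that
$\om(s)\ge c$ whenever $s\le t$ and $|s|\in\{k_1,k_2,\dots\}$. They form an
infinite tree with finite levels. K\"onig's lemma gives an infinite branch,
contrary to condition (3) of the definition.
\end{pf}

\section{A Lipschitz isomorphism}

We shall construct a family of complemented copies of $V$ in a space $U$,
depending slowly on a parameter. Let $P$ be the set of pairs $p=(\xi,\tau)$ of
sequences in $[0,3]$ with $\tau$ nonincreasing. For $p'=(\xi',\tau')$, put
\[ d_k(p,p')=\max_{i\le k}\max\{|\xi_i-\xi_i'|,|\tau_i-\tau_i'|\},
\qquad d=\sup_kd_k. \]
Write $p\preceq p'$ if $\tau_n\le\tau_n'$ for all $n$. Fix $\eta=10^{-5}$, and
let $\eta_k=2^{-k}\eta$ and $\rho_0=1$.

The following choices are made by induction on $k\ge1$. Given the constants
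$\Lambda_j$, $j<k$, choose $\rho_k>0$ with
\begin{equation}\label{rho}
\rho_k\le\rho_{k-1}/4,\qquad\rho_k\sum_{1\le j<k}\Lambda_j\le1/k.
\end{equation}
Choose a finite set $P_k\subseteq P$ which is $\rho_k/4$-dense for $d_k$. Let
$A_k(p)$ be the normalization in $\ell^2(P_k)$ of the vector
$((\rho_k/2-d_k(p,q))^+)_{q\in P_k}$, whose norm is at least $\rho_k/4$. Then
$A_k$ is Lipschitz for $d_k$, say with constant $\lambda_k\ge1$, and
\begin{equation}\label{orth}
A_k(p)\perp A_k(q)\qquad\mbox{if }d_k(p,q)\ge\rho_k.
\end{equation}
Form $H_k$ by adjoining to $\ell^2(P_k)$ an orthogonal unit vector $o_k$. Put
\[ \theta_k(t)=\med\Bigl(0,\ \eta_k\log\frac{\eta_k}{\lambda_kt},\
\frac\pi2\Bigr)\quad(t>0),\qquad\theta_k(0)=\frac\pi2. \]
This function is nonincreasing and Lipschitz. Fix $r_k>0$ such that
$\theta_k=\pi/2$ on $[0,r_k]$. For $|s|>k$, define a unit vector in $H_k$ by
\[ a_{k,s}(p)=\cos\theta_k(\tau_n)\,o_k+\sin\theta_k(\tau_n)\,A_k(p),
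\qquad n=|\pi_k(s)|. \]
Finally, set $\Lambda_k=\lambda_k+\Lip\theta_k$. This completes the induction.

With $n=|\pi_k(s)|$ we have
\[ \|a_{k,s}(p)-a_{k,s}(p')\|\le\lambda_kd_k(p,p')\sin\theta_k(\tau_n)
+|\theta_k(\tau_n)-\theta_k(\tau_n')|. \]
Since $\theta_k(t)=0$ for $t\ge\eta_k/\lambda_k$, and
$|\theta_k'(t)|\le\eta_k/t$ almost everywhere, it follows that
\begin{align}
\|a_{k,s}(p)-a_{k,s}(p')\|&\le\Lambda_kd_{|s|}(p,p'),\label{lip}\\
\tau_{|\pi_k(s)|}\,\|a_{k,s}(p)-a_{k,s}(p')\|&\le2\eta_kd(p,p')
\qquad\mbox{if }p\preceq p'.\label{slow}
\end{align}
By (\ref{nest}), if $k\le n<|s|$, then $a_{k,s}(p)$ depends on $s$ only through
$\pi_n(s)$.

Let $G_0=\R$ and $G_j=H_1\otimes\dots\otimes H_j$. For $|s|>j\ge0$, put
\[ b_{j,s}(p)=a_{j+1,s}(p)\otimes\dots\otimes a_{|s|-1,s}(p), \]
an empty product being $1$.

\begin{pr}\label{overlap}
Let $p,q\in P$ and $j\ge0$. Put $m_s=\lan b_{j,s}(p),b_{j,s}(q)\ran$ if
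$|s|>j$, and $m_s=0$ otherwise. Multiplication by $(m_s)$ has norm at most $4$
on every space $V(H)$.
\end{pr}

\begin{pf}
We may suppose that $p\ne q$. Let $m^k_s=\lan a_{k,s}(p),a_{k,s}(q)\ran$ if
$|s|>k$, and $m_s^k=1$ otherwise. Our operator is $Q_{j+1}$ times
multiplication by $\prod_{k>j}m^k$. Let $n$ be the largest integer with
$d_n(p,q)<\rho_n$, or $0$ if there is none.

If $k>n$, then (\ref{orth}) shows that, for $|s|>k$, the number $m_s^k$ is the
product of the two cosines occurring in $a_{k,s}(p)$ and $a_{k,s}(q)$. Thus
$m^k_s$ lies in $[0,1]$ and is nonincreasing in $s$. By Proposition
\ref{mult}(a), the product of the factors with $k>\max\{j,n\}$ acts as a
contraction.

It remains to consider $m'=\prod_{j<k\le n}m^k$ when $n>j$. For $|s|>n$, the
number $m_s'$ depends only on $\pi_n(s)$. So $m'$ acts on these heights with
norm at most $2$, by Proposition \ref{mult}(b). For $|s|\le n$, inequalities
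(\ref{lip}) and (\ref{rho}) give
\[ |1-m'_s|\le\sum_{k<|s|}|1-m_s^k|\le\rho_n\sum_{k<n}\Lambda_k\le1/n. \]
A segment has at most $n$ such nodes, and $\|v_s\|\le\om(s)\|v\|$. Hence $m'$
acts with norm at most $2$ on these heights also.
\end{pf}

Consider finitely supported families $u=(u_s)$ with $u_s\in G_{|s|-1}$. For
$j\ge0$ and $q\in P$, define $R_{j,q}u\in V(G_j)$ by
\[ (R_{j,q}u)_s=\lan u_s,b_{j,s}(q)\ran\quad(|s|>j),\qquad
(R_{j,q}u)_s=0\quad(|s|\le j). \]
The inner product here is taken in the last $|s|-1-j$ tensor factors. Let $U$
be the completion of these families under the norm
\[ \|u\|=\sup_{j,q}\|R_{j,q}u\|. \]
Taking $j=|s|-1$ shows that $\|u_s\|\le\|u\|$. The operators $Q_n$ are defined
on $U$ as before; they are contractions and tend strongly to $0$. Put
\[ R_p=R_{0,p}:U\to V,\qquad W_pv=(v_sb_{0,s}(p))_{s\in\cT}\quad(v\in V). \]
These maps commute with the $Q_n$. Clearly $\|R_p\|\le1$.

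\begin{pr}\label{rw}
The operator $W_p:V\to U$ has norm at most $8$, and $R_pW_p$ is the identity.
If $p=(\xi,\tau)\preceq p'$, and $\|Q_nu\|,\|Q_nv\|\le\tau_n$ for all $n$, then
\[ \|(R_p-R_{p'})u\|\le4\eta\,d(p,p'),\qquad
\|(W_p-W_{p'})v\|\le32\eta\,d(p,p'). \]
\end{pr}

\begin{pf}
For finitely supported $y\in V(G_k)$, let $W_{k,p}y$ have coordinates
$y_s\otimes b_{k,s}(p)$ for $|s|>k$, and $0$ elsewhere. Fix $j,q$, and put
$n=\max\{j,k\}$. The vector $R_{j,q}W_{k,p}y$ vanishes at heights at most $n$.
Its other coordinates are
\[ \lan b_{n,s}(p),b_{n,s}(q)\ran\,B_sy_s. \]
If $j\ge k$, then $B_s$ is tensor multiplication by
$a_{k+1,s}(p)\otimes\dots\otimes a_{j,s}(p)$. If $j<k$, it is the partial inner
product with $a_{j+1,s}(q)\otimes\dots\otimes a_{k,s}(q)$. In both cases $B_s$
is a contraction depending only on $\pi_n(s)$. Propositions \ref{mult} and
\ref{overlap} give $\|W_{k,p}\|\le8$. Now $W_p=W_{0,p}$, and $R_pW_p$ is the
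identity because the $b_{0,s}(p)$ are unit vectors.

For $|s|>k\ge1$, put
\[ c_{k,s}=a_{1,s}(p)\otimes\dots\otimes a_{k-1,s}(p)\otimes
\bigl(a_{k,s}(p)-a_{k,s}(p')\bigr)\in G_k, \]
and put $c_{k,s}=0$ if $|s|\le k$. For $|s|>k$ this vector depends only on
$\pi_k(s)$, and $\tau_{|\pi_k(s)|}\|c_{k,s}\|\le2\eta_kd(p,p')$ by
(\ref{slow}). Moreover,
\[ b_{0,s}(p)-b_{0,s}(p')=\sum_{1\le k<|s|}c_{k,s}\otimes b_{k,s}(p'). \]
Consequently, coordinatewise,
\begin{align*}
(R_p-R_{p'})u&=\sum_{k\ge1}\bigl(\lan(R_{k,p'}u)_s,c_{k,s}\ran\bigr)_s,\\
(W_p-W_{p'})v&=\sum_{k\ge1}W_{k,p'}\bigl((v_sc_{k,s})_s\bigr).
\end{align*}
Since $\|Q_nR_{k,p'}u\|\le\tau_n$, Proposition \ref{mult}(b) bounds the $k$-th
terms by $4\eta_kd(p,p')$ and $32\eta_kd(p,p')$ respectively. Sum over $k$.
\end{pf}

Let $N=c_0(U)$ and $M=V\oplus_\infty N$. The $Q_n$ act on these spaces
componentwise. For $x=(v,(u_i)_{i\ge1})\in M$ and $p\in P$, define
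\begin{equation}\label{shift}
L_px=\bigl(u_i+W_p(w_{i-1}-w_i)\bigr)_{i\ge1},\qquad w_0=v,\quad w_i=R_pu_i.
\end{equation}
If $L_px=(u_i')$, then $R_pu_i'=w_{i-1}$. Thus $L_p:M\to N$ is invertible, with
\[ L_p^{-1}(u_i')=\Bigl(R_pu_1',\
\bigl(u_i'-W_pR_p(u_i'-u_{i+1}')\bigr)_{i\ge1}\Bigr), \]
and $\|L_p\|,\|L_p^{-1}\|\le17$. Suppose that $p=(\xi,\tau)\preceq p'$ and
$\|Q_nx\|\le\tau_n$ for all $n$. Then $\|Q_n(w_{i-1}-w_i)\|\le2\tau_n$. Changing
first $W_p$ and then $R_p$ in (\ref{shift}), we obtain from Proposition
\ref{rw} that
\begin{equation}\label{Lslow}
\|(L_p-L_{p'})x\|\le(2\cdot32+8\cdot2\cdot4)\eta\,d(p,p')=128\eta\,d(p,p').
\end{equation}

We now let the parameter depend on the point. Denote the unit sphere of $M$ by
$\Sigma$. Choose a dense sequence $(x_l)$ in $\Sigma$ such that each $x_l$ has
finitely many nonzero components, all of them finitely supported in $\cT$. For
$x\in\Sigma$, put
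\[ \tau_n(x)=\|Q_nx\|,\qquad
p(x)=\bigl((\|x-x_l\|)_l,\ (\tau_n(x))_n\bigr)\in P. \]
Then $d(p(x),p(y))\le\|x-y\|$. Define $h(0)=0$ and
\[ h(x)=L_{p(x/\|x\|)}\,x\qquad(0\ne x\in M). \]

\begin{thm}\label{hiso}
The map $h$ is a Lipschitz isomorphism of $M$ onto $N$, and
\[ \tfrac1{34}\|x-y\|\le\|h(x)-h(y)\|\le18\|x-y\|\qquad(x,y\in M). \]
\end{thm}

\begin{pf}
We first show that for all $x\in M$ and $r>0$ there is $p'\in P$ with
\begin{equation}\label{approx}
\|h(y)-L_{p'}y\|\le r/68\qquad\mbox{whenever }\|y-x\|\le r.
\end{equation}
Put $\hat x=x/\|x\|$ and $\sigma=\min\{2,2r/\|x\|\}$. If $x=0$, take any
$\hat x\in\Sigma$ and $\sigma=2$. Obtain $p'$ from $p(\hat x)$ by adding
$\sigma$ to every $\tau_n(\hat x)$. Let $y\ne0$ and $\|y-x\|\le r$. Then
$\hat y=y/\|y\|$ is within $\sigma$ of $\hat x$. Hence $p(\hat y)\preceq p'$
and $d(p(\hat y),p')\le2\sigma$. Also $\sigma\|y\|\le\sigma(\|x\|+r)\le4r$.
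Applying (\ref{Lslow}) to $\hat y$, we get
\[ \|h(y)-L_{p'}y\|\le256\eta\sigma\|y\|\le1024\eta r\le r/68. \]

The two Lipschitz bounds follow from (\ref{approx}) with $r=\|x-y\|$. In
particular, $h$ has closed range. Given $z\in N$ and $x$ with $h(x)\ne z$,
apply (\ref{approx}) with $r=17\|z-h(x)\|$, and put $y=x+L_{p'}^{-1}(z-h(x))$.
Then $\|y-x\|\le r$ and $\|z-h(y)\|\le r/34=\|z-h(x)\|/2$. By iteration the
range of $h$ is dense.
\end{pf}

\section{A factorization theorem}

For $x=(v,u)\in V\oplus N$, let $D(x)=h(x)-u$. This section contains the proof
of the following result.

\begin{thm}\label{factor}
There are a countable compact space $K$, a closed subspace $Z$ of $C(K)$, a
bounded linear operator $T:Z\to N$, and a Lipschitz map $\kappa:M\to Z$ such
that $D=T\kappa$.
\end{thm}

We work with real Lipschitz functions on $\Sigma$, under the norm
$\|f\|_L=\max\{\|f\|_\infty,\Lip f\}$. On norm bounded sets, the pointwise
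topology is metrizable and is determined by the points $x_l$. Closed balls are
pointwise closed.\medskip

\noindent{\bf Definition\ } A set of Lipschitz functions on $\Sigma$ is
{\em thin} if it is countable, norm bounded and pointwise compact. A set $\cA$
is {\em tame} if, for every $\delta>0$, there is a thin set $\cK$ such that
each $f\in\cA$ satisfies $\|f-g\|_L\le\delta$ for some $g\in\cK$.\medskip

Norm precompact sets are tame. So are subsets, finite unions and finite sums of
tame sets, and the product of a tame set with a fixed Lipschitz function. A set
which, for every $\delta>0$, lies within $\delta$ of a tame set is tame.

\begin{pr}\label{sums}
Let $\cF$ be a well founded family, and let $\cG_k$, $k\ge1$, be tame sets with
\begin{equation}\label{summable}
\sum_k\sup_{g\in\cG_k}|g(x_l)|<\infty\qquad\mbox{for every }l.
\end{equation}
Then every norm bounded set of sums $g_0+\dots+g_m$, where
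$(k_0,\dots,k_m)\in\cF$ and $g_\nu\in\cG_{k_\nu}$, is tame.
\end{pr}

\begin{pf}
We may suppose that $\cF$ is closed under initial parts, including the empty
one. Let $C$ bound the norms of the given sums, and let $\delta>0$. Choose a
thin set $\cK_k$ approximating $\cG_k$ within $2^{-k}\delta$. Keep only those
$g\in\cK_k$ for which
\[ |g(x_l)|\le\sup_{f\in\cG_k}|f(x_l)|+2^{-k}\delta\qquad\mbox{for all }l. \]
The resulting sets are thin, approximate as before, and satisfy
(\ref{summable}). Let $\cK$ consist of the sums of norm at most $C+\delta$
formed from the $\cK_k$ along members of $\cF$. It is countable and
approximates the given set within $\delta$.

Take a sequence in $\cK$. After passing to a subsequence, its index sequences
have a common initial part, and the next entries are absent or tend to
infinity. We may also suppose that the summands belonging to the common part
converge pointwise. By (\ref{summable}), the sum of the others tends to $0$ at
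each $x_l$. As the sequence is norm bounded, it converges pointwise to the sum
of those limits, which belongs to $\cK$. Thus $\cK$ is thin.
\end{pf}

We next describe the scalar functions which determine $D$. The map $D$ is
$19$-Lipschitz. By (\ref{shift}), $\|Q_nD(x)\|\le16\tau_n(x)$ for $x\in\Sigma$,
and the coordinate $D(x)_{i,s}$ of its $i$-th component is a scalar multiple of
$b_{0,s}(p(x))$.

Fix $i$. A {\em test} is a quadruple $\gamma=(j,e,q,S)$, where $j\ge0$, $e$ is
a unit vector in $G_j$, $q\in P$, and $S$ is a segment with heights greater
than $j$. For a segment $E\subseteq S$, put
\[ f_{\gamma,E}(x)=\frac1{19\,\om(S)}\sum_{s\in E}
\lan D(x)_{i,s},\,e\otimes b_{j,s}(q)\ran\qquad(x\in\Sigma). \]
We allow $E=\emptyset$, with $\om(\emptyset)=0$. These functions have three
properties.\medskip

\noindent(A) We have $\|f_{\gamma,E}\|_L\le\om(E)/\om(S)$. If the heights in
$E$ are at least $n$, then $|f_{\gamma,E}|\le\tau_n\,\om(E)/\om(S)$.\smallskip

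\noindent(B) For each $n$, the functions $f_{\gamma,E}$ for which the heights
in $E$ are at most $n$ form a norm precompact set.\smallskip

\noindent(C) Let $k>j$, and let the heights in $E$ exceed $k$. If
$d_k(p(x),q)\ge\rho_k$ and $\tau_{|\pi_k(s)|}(x)\le r_k$ for all $s\in E$, then
$f_{\gamma,E}(x)=0$.\medskip

Property (A) follows from the definition of the norm of $U$. The set in (B) is
bounded and lies in a finite dimensional space. Under the hypotheses of (C),
$a_{k,s}(p(x))=A_k(p(x))$ is orthogonal to $a_{k,s}(q)$ by (\ref{orth}), so
every summand vanishes.

Our aim is to prove that the functions $f_{\gamma,S}$ form a tame set. We begin
with an approximation in the supremum norm which keeps control of Lipschitz
constants.

\begin{pr}\label{unif}
Let $k\ge1$, $0<\delta<1$ and $\sigma>0$. There is a thin set $\cK$ of
$2\delta$-Lipschitz functions with the following property. Suppose that the
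segment $S$ of a test $\gamma$ contains a node of height $k$, that
$E\subseteq S$ is empty or is a segment beginning at height $k+1$, and that
$\om(E)\le\delta\om(S)$. Then $\|f_{\gamma,E}-g\|_\infty\le\sigma$ for some
$g\in\cK$.
\end{pr}

\begin{pf}
We consider only pairs $(\gamma,E)$ as in the statement. Their functions are
$\delta$-Lipschitz by (A). Put $\epsilon=\sigma/14$. By (B), the set of
$f_{\gamma,E}$ with $E$ ending at height $n$ has a finite subset $\cN_n$ which
is $\epsilon$-dense in it for the supremum norm.

Given $(\gamma,E)$, let $n_1<\dots<n_m$ be the heights of those nodes of $E$
whose weight exceeds $\epsilon\om(S)$. Choose $\psi_\nu\in\cN_{n_\nu}$ within
$\epsilon$ of $f_{\gamma,\{s\in E:|s|\le n_\nu\}}$. This gives a sequence
$((n_1,\psi_1),\dots,(n_m,\psi_m))$. Let $\Omega$ be the countable set of all
initial parts of such sequences. For $\alpha\in\Omega$, let $\psi_\alpha$ be
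the last function in $\alpha$, with $\psi_\emptyset=0$. If $\alpha$ is the
whole sequence associated with $(\gamma,E)$, then (A) gives
$\|f_{\gamma,E}-\psi_\alpha\|_\infty\le2\epsilon$.

Regard the members of $\Omega$ as sets of pairs, with the topology of pointwise
convergence of their indicator functions. The numbers $\om(S)$ are bounded
below by the least weight at height $k$. So the height sequences are well
founded, by Proposition \ref{wf}. Since there are finitely many pairs of each
height, it follows that $\Omega$ is compact.

If $\beta\ne\alpha$ is sufficiently close to $\alpha$, then $\beta$ extends
$\alpha$, and its first additional height $n$ tends to infinity as
$\beta\to\alpha$. Take a pair $(\gamma,E)$ whose sequence extends $\beta$. The
nodes of $E$ after the last height of $\alpha$ and before height $n$ have
weight at most $\epsilon\om(S)$. Applying (A) to these nodes, and then to the
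nodes from height $n$ to the last height of $\beta$, we obtain
\[ |\psi_\beta(x)-\psi_\alpha(x)|\le3\epsilon+\tau_n(x). \]
Define $\Psi:\Sigma\to\ell^\infty(\Omega)$ by $\Psi(x)(\alpha)=\psi_\alpha(x)$.
This map is $\delta$-Lipschitz. For fixed $x$ we have $\tau_n(x)\to0$. Hence
each $\alpha$ has a clopen neighborhood on which $\Psi(x)$ is within
$4\epsilon$ of a constant. By compactness, $\Psi(x)$ is within $4\epsilon$ of
$C(\Omega)$.

Let $\Pi:\ell^\infty(\Omega)\to C(\Omega)$ be a $2$-Lipschitz retraction, and
put $g_\alpha(x)=\Pi(\Psi(x))(\alpha)$. Then $\Lip g_\alpha\le2\delta$ and
$\|g_\alpha-\psi_\alpha\|_\infty\le12\epsilon$. The map $\alpha\mapsto
g_\alpha$ is pointwise continuous, so $\cK=\{g_\alpha:\alpha\in\Omega\}$ is as
required.
\end{pf}

\begin{pr}\label{tame}
The set $\cA_i$ of all functions $f_{\gamma,S}$, where $\gamma=(j,e,q,S)$ is a
test, is tame.
\end{pr}

\begin{pf}
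Fix $0<\delta<1$, and put $\sigma_k=\frac\delta2\min\{\rho_k,r_k\}$. Let
$\cK_k$ be the set given by Proposition \ref{unif} for $k$, $\delta$ and
$\sigma_k$.

Consider a test $\gamma=(j,e,q,S)$. Let $t_0$ be the first node of $S$, and let
$t_1<\dots<t_m$ be the later nodes of $S$ with weight greater than
$\delta\om(S)$. Put $k_\nu=|t_\nu|$. As $\gamma$ varies, the sequences
$(k_0,\dots,k_m)$ form a well founded family $\cF$. Indeed, $\om(S)$ is bounded
below once $k_0$ is fixed, so Proposition \ref{wf} applies.

For $1\le\nu\le m$, let $E_\nu$ consist of the nodes strictly between
$t_{\nu-1}$ and $t_\nu$. Let $E_{m+1}$ be the part of $S$ after $t_m$. Write
$\phi_\nu=f_{\gamma,\{t_\nu\}}$ and $f_\nu=f_{\gamma,E_\nu}$. Then
\begin{equation}\label{split}
f_{\gamma,S}=\sum_{\nu=0}^m\phi_\nu+\sum_{\nu=1}^{m+1}f_\nu,
\qquad\|f_\nu\|_L\le\delta.
\end{equation}
There need be no bound on $m$. We shall remove two errors from each $f_\nu$,
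$\nu\le m$, in such a way that their Lipschitz constants do not accumulate.

For each $k$, choose $q_k\in P_k$ with $d_k(q,q_k)\le\rho_k$, and put
\[ C_k=\{x\in\Sigma:d_k(p(x),q_k)\le3\rho_k\},\qquad
\zeta_k(x)=\med\Bigl(0,\ 3-\frac{d_k(p(x),q_k)}{\rho_k},\ 1\Bigr). \]
Thus $\zeta_k$ vanishes off $C_k$. If $n>k$ and $x\in C_n$, then
$d_k(p(x),q)\le4\rho_n\le\rho_k$, and so $d_k(p(x),q_k)\le2\rho_k$. Hence
\begin{equation}\label{cyl}
C_n\subseteq C_k,\qquad\dist(C_n,\Sigma\setminus C_k)\ge\rho_k\qquad(n>k).
\end{equation}
Distances to the empty set are taken to be infinite.

In the rest of the proof, $k$ stands for $k_{\nu-1}$ and $n$ for $k_\nu$
whenever an index $1\le\nu\le m$ is under discussion. Define
\[ \chi_\nu=(1-\zeta_k)\,(1-\tau_n/r_k)^+. \]
If $\chi_\nu(x)\ne0$, then $d_k(p(x),q)>\rho_k$ and $\tau_n(x)<r_k$. The node
$t_\nu$ has greater weight than all nodes of $E_\nu$. So $|\pi_k(s)|\ge n$ for
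every $s\ge t_\nu$. Since $k\ge k_0>j$, property (C) yields
\begin{equation}\label{dead}
\chi_\nu(x)\ne0\quad\Longrightarrow\quad f_\mu(x)=0\ \mbox{ for all }\mu>\nu.
\end{equation}

\step{1}{\em Uniform approximation.}
Let $O_\nu=\bigcup_{1\le\mu<\nu}\{\chi_\mu\ne0\}$ and
\[ \beta_\nu(x)=\delta\min\{\tau_k(x),\dist(x,O_\nu)\}. \]
By (A) and (\ref{dead}), $|f_\nu|\le\beta_\nu$. Choose $g\in\cK_k$ with
$\|f_\nu-g\|_\infty\le\sigma_k$, and put
\[ g_\nu=\med(-\beta_\nu,g,\beta_\nu),\qquad z_\nu=f_\nu-g_\nu. \]
Then
\begin{equation}\label{z}
\Lip z_\nu\le3\delta,\qquad\|z_\nu\|_\infty\le\sigma_k,\qquad
z_\nu=0\mbox{ on }O_\nu.
\end{equation}
The function $\beta_\nu$ is determined by $k_0,\dots,k_{\nu-1}$ and by points
of the finite sets $P_1,\dots,P_k$. So for given $k$ there are finitely many
possibilities for it, as $\gamma$ and $\nu$ vary. It follows that all the
$g_\nu$ with $k_{\nu-1}=k$ lie in one thin set.

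\step{2}{\em The first error.}
Put $e_\nu=\chi_\nu z_\nu$. Then
\[ \Lip e_\nu\le3\delta+\sigma_k(\rho_k^{-1}+r_k^{-1})\le4\delta. \]
By the last assertion in (\ref{z}), at most one $e_\nu$ is nonzero at any
point. Therefore
\begin{equation}\label{err1}
\Bigl\|\sum_{\nu=1}^me_\nu\Bigr\|_L\le8\delta.
\end{equation}

\step{3}{\em The second error.}
For $l\le n$, choose an integer multiple $c_l$ of $\delta\rho_n$ with
$|c_l-z_\nu(x_l)|\le\delta\rho_n$. Put
\[ F(x)=\zeta_k(x)\,\med\Bigl(-\sigma_k,\
\min_{l\le n}\bigl(c_l+3\delta\|x-x_l\|\bigr),\ \sigma_k\Bigr). \]
By (\ref{z}), $F$ is within $\delta\rho_n$ of $\zeta_kz_\nu$ at
$x_1,\dots,x_n$. Since the numbers $\|x-x_l\|$ are coordinates of $p(x)$, we
also have
\[ |F(x)-F(y)|\le(3\delta+\sigma_k/\rho_k)\,d_n(p(x),p(y))
\le4\delta\,d_n(p(x),p(y)). \]
Hence the closed convex hull $I$ of $F(C_n)$ has length at most
$24\delta\rho_n$. Define
\[ e_\nu'(x)=\int_0^{F(x)}1_{\R\setminus I}(t)\,dt. \]
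This function is $4\delta$-Lipschitz, is bounded by $\sigma_k$, vanishes off
$C_k$, and is constant on $C_n$. Moreover,
\begin{equation}\label{close}
|e_\nu'(x_l)-\zeta_k(x_l)z_\nu(x_l)|\le25\delta\rho_n\qquad(l\le n).
\end{equation}
For given $n$ there are finitely many choices of $k,q_k,q_n,c_1,\dots,c_n$, and
hence of $e_\nu'$. We claim that
\begin{equation}\label{err2}
\Bigl\|\sum_{\nu=1}^me_\nu'\Bigr\|_L\le8\delta.
\end{equation}

The supremum norm is at most $\sum_k\sigma_k\le\delta$. Let $x,y\in\Sigma$. If
both belong to $C_{k_m}$, all summands agree at $x$ and $y$. Otherwise, let
$\mu\ge0$ be the least index such that one of the points, say $x$, is outside
$C_{k_\mu}$. The summands with $\nu<\mu$ agree at $x$ and $y$. The summand with
$\nu=\mu$, if present, contributes at most $4\delta\|x-y\|$ to the difference.
If $\mu=m$, we are done. If $\mu<m$, the summands with $\nu>\mu$ vanish at $x$.
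When $y\notin C_{k_{\mu+1}}$, only the first of them can be nonzero at $y$, and
it contributes at most $4\delta\|x-y\|$. When $y\in C_{k_{\mu+1}}$, we get from
(\ref{rho}) and (\ref{cyl}) that
\[ \sum_{\nu>\mu}|e_\nu'(y)|\le\sum_{k\ge k_\mu}\sigma_k
\le\delta\rho_{k_\mu}\le\delta\|x-y\|. \]
This proves (\ref{err2}).

\step{4}{\em The remaining terms.}
Put
\[ y_\nu=z_\nu-e_\nu-e_\nu'=(1-\chi_\nu)(f_\nu-g_\nu)-e_\nu'. \]
Fix $n$, and let $\gamma$ and $\nu$ vary subject to $k_\nu=n$. Then $\chi_\nu$
and $e_\nu'$ range over finite sets, $f_\nu$ lies in a norm precompact set by
(B), and $g_\nu$ lies in a finite union of thin sets by Step 1. So these
$y_\nu$ form a tame set. For fixed $l$ and all sufficiently large $n$, we have
$n\ge l$ and $\tau_n(x_l)=0$. Then $1-\chi_\nu(x_l)=\zeta_k(x_l)$, and
(\ref{close}) gives $|y_\nu(x_l)|\le25\delta\rho_n$.

Set $y_0=g_{m+1}=0$. Let $\cG_n$ consist of $0$ and all the functions
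$\phi_\nu+g_{\nu+1}+y_\nu$ which arise from some test and some $0\le\nu\le m$
with $k_\nu=n$. By (B), Step 1 and the preceding paragraph, $\cG_n$ is tame.
Since $|\phi_\nu|,|g_{\nu+1}|\le\tau_n$, the sets $\cG_n$ satisfy
(\ref{summable}). By (\ref{split}), (\ref{err1}) and (\ref{err2}),
\[ \Bigl\|f_{\gamma,S}-\sum_{\nu=0}^m(\phi_\nu+g_{\nu+1}+y_\nu)\Bigr\|_L
=\Bigl\|f_{m+1}+\sum_{\nu=1}^m(e_\nu+e_\nu')\Bigr\|_L\le17\delta. \]
The approximating sums have norm at most $1+17\delta$, so they form a tame set
by Proposition \ref{sums}. As $\delta$ is arbitrary, $\cA_i$ is tame.
\end{pf}

\noindent{\em Proof of Theorem \ref{factor}:}
For each $l$, the $i$-th component of $D(x_l)$ vanishes for large $i$. Apply
Proposition \ref{sums} to the sets $\cA_i$ and the family of one-term
sequences. It shows that $\cA=\bigcup_i\cA_i$ is tame. Also $\|f\|_L\le1$ on
$\cA$.

Put $\cK_0=\{0\}$. For $n\ge1$, choose a thin set $\cK_n$ approximating $\cA$
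within $4^{-n}$. Let
\[ K=\{0\}\cup\bigcup_{n\ge1}\bigl\{2^n(g-g'):g\in\cK_n,\ g'\in\cK_{n-1},\
\|g-g'\|_L\le5\cdot4^{-n}\bigr\}. \]
The $n$-th set in this union is thin, and its members have norm at most
$5\cdot2^{-n}$. Thus $K$ is countable and pointwise compact. By telescoping,
each $f\in\cA$ has the form $\sum_{n\ge1}2^{-n}g_n$ with $g_n\in K$.

Define $\kappa:\Sigma\to C(K)$ by $\kappa(x)(g)=g(x)$. This map is bounded and
Lipschitz. Let $Z$ be the closed linear span of its range. For finitely many
points $y_\nu\in\Sigma$ and scalars $c_\nu$, the definition of the norm of $N$
gives
\[ \Bigl\|\sum c_\nu D(y_\nu)\Bigr\|
=19\sup_{f\in\cA}\Bigl|\sum c_\nu f(y_\nu)\Bigr|
\le19\Bigl\|\sum c_\nu\kappa(y_\nu)\Bigr\|. \]
Hence there is a bounded linear $T:Z\to N$ with $T\kappa=D$ on $\Sigma$. Extend
$\kappa$ by $\kappa(0)=0$ and $\kappa(x)=\|x\|\kappa(x/\|x\|)$. The extension
is Lipschitz. Since $D$ is positively homogeneous, $T\kappa=D$ on all of $M$.
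\hfill$\Box$

\section{Polyhedral spaces}

\noindent{\em Proof of Theorem \ref{main}:}
(a) $\Rightarrow$ (c). By Proposition \ref{embed}, $X$ embeds into the space
$V$ of a weighted tree. Take $h$ from Theorem \ref{hiso}, and $Z,T,\kappa$ from
Theorem \ref{factor}. Following \cite{O1}, define
\[ \Phi:V\oplus Z\to Z,\qquad\Phi(v,z)=z+\kappa(v,Tz). \]
This map is Lipschitz, and
\[ T\Phi(v,z)=Tz+D(v,Tz)=h(v,Tz). \]
For $z'\in Z$, write $h^{-1}(Tz')=(v,u)$ and put
$\Theta(z')=(v,\,z'-\kappa(v,u))$. The map $\Theta$ is Lipschitz, and the last
display shows that $\Theta\Phi$ is the identity. On the other hand,
\[ T\bigl(z'-\kappa(v,u)\bigr)=h(v,u)-D(v,u)=u, \]
so $\Phi\Theta(z')=z'$. Thus $\Phi$ is a Lipschitz isomorphism.

(c) $\Rightarrow$ (b). Every element of $Z$ attains its norm at one of the
countably many functionals $z\mapsto\pm z(g)$, $g\in K$. By Theorem
\ref{fonf}(b), $Z$ has an equivalent polyhedral norm.

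(b) $\Rightarrow$ (a). By Theorems \ref{fonf}(a) and \ref{rigid}(a), $X$ embeds
into a space with separable dual.\hfill$\Box$\medskip

Taking $X=\ell^2$ gives the first consequence below. The second is immediate
from condition (c).

\begin{cor}
There is a separable polyhedral space which is Lipschitz isomorphic to a space
containing $\ell^2$. Thus, among spaces with separable duals, Lipschitz
isomorphisms preserve none of the following properties: being isomorphically
polyhedral, being $c_0$-saturated, and embedding into $C(K)$ for some countable
compact $K$.
\end{cor}

\begin{cor}
Let $\mathcal C$ be a class of Banach spaces which is stable under passing to
closed subspaces and under Lipschitz isomorphisms. If $\mathcal C$ contains
$C(K)$ for every countable compact $K$, then it contains every space with
separable dual.
\end{cor}

By Theorem \ref{rigid}(a), the spaces with separable duals form such a class,
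so they form the smallest one. By Theorem \ref{rigid}(b), the class generated
in the same way by $c_0$ alone consists only of the isomorphs of subspaces of
$c_0$.

Two questions are left open by the proof. It produces a subspace $Z$ of $C(K)$,
and we do not know whether a space Lipschitz isomorphic to the whole of $C(K)$,
with $K$ countable, can contain $\ell^2$. We have also made no attempt to
control the Cantor--Bendixson index of $K$. When $X=\ell^2$, Theorem
\ref{rigid}(b) forces this index to be infinite. Can one take
$K=[0,\omega^\omega]$ in that case?

\begin{thebibliography}{99}

\bibitem{Ah} I. Aharoni, {\em Every separable metric space is Lipschitz
equivalent to a subset of $c_0^+$}, Israel J. Math. {\bf 19} (1974), 284--291.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, {\em Geometric Nonlinear
Functional Analysis, Vol.~1}, Amer. Math. Soc., Providence, 2000.

\bibitem{F1} V. P. Fonf, {\em Polyhedral Banach spaces}, Math. Notes {\bf 30}
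(1981), 809--813.

\bibitem{F2} V. P. Fonf, {\em Three characterizations of polyhedral Banach
spaces}, Ukrainian Math. J. {\bf 42} (1990), 1145--1148.

\bibitem{FOS} D. Freeman, E. Odell and Th. Schlumprecht, {\em The universality
of $\ell_1$ as a dual space}, Math. Ann. {\bf 351} (2011), 149--186.

\bibitem{Ga} I. Gasparis, {\em New examples of $c_0$-saturated Banach spaces},
Math. Ann. {\bf 344} (2009), 491--500.

\bibitem{GKL} G. Godefroy, N. J. Kalton and G. Lancien, {\em Subspaces of
$c_0(\mathbb N)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. {\bf 10}
(2000), 798--820.

\bibitem{GLZ} G. Godefroy, G. Lancien and V. Zizler, {\em The non-linear
geometry of Banach spaces after Nigel Kalton}, Rocky Mountain J. Math. {\bf 44}
(2014), 1529--1583; arXiv:1207.2958.

\bibitem{Ka} N. J. Kalton, {\em Extending Lipschitz maps into $C(K)$-spaces},
Israel J. Math. {\bf 162} (2007), 275--315.

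\bibitem{Le} D. H. Leung, {\em Some isomorphically polyhedral Orlicz sequence
spaces}, Israel J. Math. {\bf 87} (1994), 117--128.

\bibitem{Li} J. Lindenstrauss, {\em On nonlinear projections in Banach spaces},
Michigan Math. J. {\bf 11} (1964), 263--287.

\bibitem{O1} OpenAI, {\em Lipschitz equivalent separable Banach spaces need not
be linearly isomorphic}, preprint, 24 September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, {\em Bi-Lipschitz absorption of $c_0$ without a linear
copy of $c_0$}, preprint, 26 September 2026, github.com/openai/math.

\bibitem{Ta} R. Tanaka, {\em Nonisomorphic separable Banach spaces at Lipschitz
distance one}, arXiv:2611.06493.

\bibitem{Z1} M. Zippin, {\em The separable extension problem}, Israel J. Math.
{\bf 26} (1977), 372--387.

\bibitem{Z2} M. Zippin, {\em Banach spaces with separable duals}, Trans. Amer.
Math. Soc. {\bf 310} (1988), 371--379.

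\end{thebibliography}

\end{document}
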